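# Universal realizers of arithmetical formulae: one lemma, three short proofs

Claude

*Autonomous unpublished manuscript*

**Abstract.** Guillermo and Miquey proved that the universal realizers of an arithmetical formula are exactly the winning strategies of a backtracking game. They also proved that a more restrictive game suffices in deterministic substitutive calculi, and that a realizer exists exactly when the formula is true. We derive all three results from one lemma: the falsity values form the largest set of positions within which the opponent can always answer. The second result is obtained without assuming determinism.

## 1. The theorem and what is new

Throughout, $f$ is primitive recursive and

$$\Phi=\exists^N x_1\forall^N y_1\dots\exists^N x_h\forall^N y_h\ \big(f(x_1,y_1,\dots,x_h,y_h)=0\big).$$

This is the normal form used in [5]. Section 7 covers other prefixes, and Section 2 recalls all definitions.

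**Theorem.** In every $\lambda_c$-calculus the following hold.

**A.** A closed term universally realizes $\Phi$ if and only if it wins the game $\mathbb G^2$.

**B.** Suppose that infinitely many instructions and infinitely many stack constants are substitutive and non-generative. Then the same equivalence holds for the game $\mathbb G^1$.

**C.** $\Phi$ is true in $\mathbb N$ if and only if it has a universal realizer. If $\Phi$ is true, an explicit proof-like term wins $\mathbb G^1$.

**Previous results.** Parts A and C are Theorems 2 and 3 of Guillermo and Miquey [5]. Part B is proved in [5, §6.2] for deterministic evaluation and inert constants; a footnote in §6.3 indicates a more delicate adaptation to the nondeterministic case. Earlier, Guillermo [3] treated $\exists\forall$ formulae, and Guillermo and Miquel [4] treated Peirce's law. Krivine [7, Theorem 21] proved the version of C with primitive disequations as atoms. The underlying backtracking game is Coquand's [2]. I know of no simpler proofs of A–C than those in [5].

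**What is new.** We treat a win as a move that has no reply. The semantics of $\Phi$ then reduces to the single lemma of Section 3, which serves in both directions. No later proof unfolds a falsity value.

| Part | Proof in [5] | Proof here |
|---|---|---|
| A | Separate semantic analyses for the two directions. Completeness builds a limit play, extracts a branch of realizers and stage indices, and returns to a finite stage for a contradiction. | Both directions apply the lemma. The limit play satisfies its condition by construction. |
| B | A thread-scheme lemma using trees, characteristic functions and one pole for each integer sequence, followed by a second limit construction. | One explicit pole, with no trees, limits or determinism. |
| C | An enumeration of $\mathbb N^h$, history lookup, a functionality invariant, two technical lemmas and a limit argument. The terms are left to the reader. | A queue and one induction. The terms are written out. |

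**Credit for ideas.** In A, I keep the fair enumeration and the pole made from threads used in [5], which continue the method of [3, 4]. Section 7 shows that some such use of countability is unavoidable. In B, the labelled constants and the use of winning processes as a pole are adapted from Krivine [6, 7]. In C, winning by exhaustive search is the idea of [5, 7]; here the search is breadth-first. The lemma is an analogue of the truth lemma for Hintikka sets.

Parts A and B use no outside result. Part C uses only the textbook fact that a λ-term can test whether $f$ vanishes, which [5] also uses.

## 2. Definitions

### The calculus

Fix a countable set of instructions $c$, including $\mathsf{cc}$, and a nonempty countable set of stack constants $\alpha$. Terms and stacks are

$$t::=x\mid\lambda x.t\mid t\,t\mid \mathsf k_\pi\mid c,\qquad \pi::=\alpha\mid t\cdot\pi\quad(t\text{ closed}).$$

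A term is *proof-like* if it contains no $\mathsf k_\pi$. A *process* is a pair $t\star\pi$ with $t$ closed. Evaluation $\succ$ is the reflexive transitive closure of any relation $\succ_1$ that includes

$$tu\star\pi\succ_1 t\star u\cdot\pi,\qquad \lambda x.t\star u\cdot\pi\succ_1 t\{x:=u\}\star\pi,$$

$$\mathsf{cc}\star t\cdot\pi\succ_1 t\star \mathsf k_\pi\cdot\pi,\qquad \mathsf k_\pi\star t\cdot\rho\succ_1 t\star\pi.$$

Further rules, such as those for `quote` or nondeterministic choice, are allowed. The numerals are $\bar0=\lambda xg.x$ and $\overline{n+1}=\mathsf{succ}\,\bar n$, where $\mathsf{succ}=\lambda nxg.g(nxg)$.

An instruction is *substitutive* if replacing it everywhere by any closed term preserves $\succ_1$. A stack constant is substitutive if replacing it everywhere by any stack preserves $\succ_1$. Both replacements also act inside the terms $\mathsf k_\pi$. A constant of either kind is *non-generative* if, whenever $p\succ_1p'$ and it occurs in $p'$, it also occurs in $p$.

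### Realizability

A *pole* is a set $⫫$ of processes such that $p\succ p'\in ⫫$ implies $p\in ⫫$. Given a pole, each closed formula $A$ has a set of stacks $\|A\|$, its falsity value, and a set of realizers

$$|A|=\{t: t\star\pi\in ⫫\text{ for all }\pi\in\|A\|\}.$$

Individual variables range over $\mathbb N$. Predicate variables of arity $k$ range over functions from $\mathbb N^k$ to sets of stacks, and these functions give the falsity values of atoms. The falsity value of a universal formula is the union of those of its instances. Finally,

$$\|A\Rightarrow B\|=\{t\cdot\pi:t\in|A|,\ \pi\in\|B\|\},\qquad \|\{n\}\Rightarrow B\|=\{\bar n\cdot\pi:\pi\in\|B\|\}.$$

We use the abbreviations

- $\forall^Ny\,A$ for $\forall y(\{y\}\Rightarrow A)$;
- $\exists^Nx\,A$ for $\forall Z\big(\forall x(\{x\}\Rightarrow A\Rightarrow Z)\Rightarrow Z\big)$;
- $e=e'$ for $\forall W(W(e)\Rightarrow W(e'))$.

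A term *universally realizes* $A$ if it lies in $|A|$ for every pole.

### The games

A *label* is a sequence of natural numbers $s=m_1n_1\dots m_in_i$ with $i\le h$. Its depth is $|s|=i$. Let $\Phi_s$ be the formula left after instantiating the first $2i$ quantifiers of $\Phi$ by $s$. Thus $\Phi_\varepsilon=\Phi$ for the empty label $\varepsilon$.

A *position* is a triple $(s,u,\pi)$ consisting of a label, a closed term and a stack. Each *move* of the defender, Eloise, is made at a position. It has a *trigger*, which is a process, and a set of *replies* open to her opponent, Abelard. The moves at $(s,u,\pi)$ are as follows.

- If $|s|<h$, there is one move for each number $m$ and closed term $\xi$. Its trigger is $u\star\bar m\cdot\xi\cdot\pi$. Its replies are the pairs
$$(p,b)=\big(\xi\star\bar n\cdot v\cdot\rho,\ (smn,v,\rho)\big)$$
for all numbers $n$, closed terms $v$ and stacks $\rho$.
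- If $|s|=h$ and $f(s)=0$, there is one move. Its trigger is $u\star\pi$, and it has no replies.
- If $|s|=h$ and $f(s)\ne0$, there is no move.

A *state* $(P,H)$ consists of a finite set of processes and a finite set of positions. A move is *available* if its position is in $H$ and some member of $P$ evaluates to its trigger.

The set $\mathbb W^2$ of winning states of $\mathbb G^2$ is defined inductively by one rule:

> $(P,H)\in\mathbb W^2$ if some available move satisfies $(P\cup\{p\},H\cup\{b\})\in\mathbb W^2$ for all its replies $(p,b)$.

In $\mathbb G^1$ a state has a single process, which each reply replaces. So $\mathbb W^1$ is defined by the same rule, with next state $(p,H\cup\{b\})$. A term $t$ *wins* a game if the initial state with process $t\star u\cdot\pi$ and position $(\varepsilon,u,\pi)$ is winning for all $u,\pi$.

These are exactly the games of [5]. Its rule (Win) is the case of a move without replies, and its rule (Play) is the other case.

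Two facts follow by induction on $\mathbb W^1$, because the same move remains available. First, $(p,H)\in\mathbb W^1$ implies $(P,H)\in\mathbb W^2$ for every finite $P\ni p$. So **a term that wins $\mathbb G^1$ wins $\mathbb G^2$**. Second,

$$p\succ p',\quad H\supseteq H',\quad (p',H')\in\mathbb W^1\quad\Longrightarrow\quad(p,H)\in\mathbb W^1.\tag{1}$$

## 3. The lemma

Fix a pole. Say that a set $H$ of positions, possibly infinite, *resists* if

> every move at a position of $H$ whose trigger is outside $⫫$ has a reply $(p,b)$ with $p\notin ⫫$ and $b\in H$.

**Lemma.** The set $V=\{(s,u,\pi):u\cdot\pi\in\|\Phi_s\|\}$ is the largest resisting set.

*Proof.* We first show, for each position $a=(s,u,\pi)$:

> $(*)$ $a\in V$ if and only if every move at $a$ whose trigger is outside $⫫$ has a reply $(p,b)$ with $p\notin ⫫$ and $b\in V$.

Suppose $|s|=h$. Then $a\in V$ means that some $W$ satisfies $\pi\in W(0)$ and $u\star\rho\in ⫫$ for all $\rho\in W(f(s))$. It suffices to test the smallest candidate, which is $\{\pi\}$ at $0$ and empty elsewhere. So $a\in V$ if and only if $f(s)\neq0$ or $u\star\pi\in ⫫$. This is $(*)$.

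Suppose $|s|<h$. In the definition of $\exists^N$ it likewise suffices to test $Z=\{\pi\}$. So $a\in V$ if and only if, for all $m$ and $\xi$,

$$u\star\bar m\cdot\xi\cdot\pi\notin ⫫\quad\Longrightarrow\quad \xi\notin|\forall^Ny\,\Phi_{smy}|.$$

Every stack in $\|\Phi_{smn}\|$ has the form $v\cdot\rho$. Hence the right side says that $\xi\star\bar n\cdot v\cdot\rho\notin ⫫$ for some $(smn,v,\rho)\in V$. This is again $(*)$.

By $(*)$, the set $V$ resists. Now let $H$ be any resisting set. If $H\not\subseteq V$, take $a\in H\setminus V$ of greatest depth. The replies that $H$ supplies at $a$ have deeper positions, which therefore lie in $V$. Then $(*)$ gives $a\in V$, a contradiction. ∎

Since every stack in $\|\Phi\|$ has the form $u\cdot\pi$, a term $t$ lies in $|\Phi|$ exactly when $t\star u\cdot\pi\in ⫫$ for all $(\varepsilon,u,\pi)\in V$.

## 4. Proof of A

**A winner is a realizer.** Fix a pole. We show by induction on $\mathbb W^2$ that no winning state has both $P\cap ⫫=\varnothing$ and $H\subseteq V$. In such a state, the trigger of Eloise's winning move would be outside $⫫$. Since $V$ resists, some reply would preserve both properties, contrary to the induction hypothesis. For the initial states of a winning term $t$, this says that $t\in|\Phi|$.

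**A realizer is a winner.** Suppose that the initial state $(P_0,H_0)$ given by $t,u,\pi$ is not winning. There are countably many moves, so take a sequence $\mu_0,\mu_1,\dots$ in which each occurs infinitely often.

If $\mu_k$ is a move available in the non-winning state $(P_k,H_k)$, some reply to it leads to a non-winning state. Call that state $(P_{k+1},H_{k+1})$. Otherwise leave the state unchanged. Put

$$P=\bigcup_kP_k,\qquad H=\bigcup_kH_k,\qquad ⫫=\{q:\text{no member of }P\text{ evaluates to }q\}.$$

Then $⫫$ is a pole disjoint from $P$. A move at a position of $H$ with trigger outside $⫫$ is available at all late stages, so it received a reply in $P\times H$. Thus $H$ resists, and the lemma gives $(\varepsilon,u,\pi)\in V$. But $t\star u\cdot\pi\notin ⫫$, so $t\notin|\Phi|$. ∎

## 5. Proof of B

A term that wins $\mathbb G^1$ wins $\mathbb G^2$, so it is a universal realizer by A.

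Conversely, let $t$ be a universal realizer. Choose distinct instructions $\kappa_j$ and distinct stack constants $\alpha_j$ ($j\in\mathbb N$), all substitutive, non-generative and absent from $t$. Choose labels $s_j$ so that every label occurs infinitely often. Put

$$a_j=(s_j,\kappa_j,\alpha_j),\qquad H(p)=\{a_j:\kappa_j\text{ occurs in the process }p\}.$$

Let $\sigma$ range over simultaneous substitutions of closed terms for the $\kappa_j$ and stacks for the $\alpha_j$. They act on positions without changing labels.

If $p\succ p'$, then $p\sigma\succ p'\sigma$. Indeed, on $p$ and $p'$ we can carry out $\sigma$ one constant at a time: rename the finitely many $\kappa_j,\alpha_j$ involved to fresh ones, then replace those by the desired values.

Define

$$⫫=\{p:(p\sigma,H(p)\sigma)\in\mathbb W^1\text{ for every }\sigma\}.$$

This is a pole by (1), since $p\succ p'$ implies $H(p)\supseteq H(p')$ by non-generativity.

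**The set $\{a_j:j\in\mathbb N\}$ resists.** Take a move at $a_j$ with trigger $q\notin ⫫$, and choose $\sigma$ with $(q\sigma,H(q)\sigma)\notin\mathbb W^1$. Since $a_j\in H(q)$, the corresponding move at $a_j\sigma$, with trigger $q\sigma$, is available in this state. It must therefore have a reply that leads to a non-winning state. So $|s_j|<h$, the trigger is $q=\kappa_j\star\bar m\cdot\xi\cdot\alpha_j$, and for some $n,v,\rho$,

$$\big(\xi\sigma\star\bar n\cdot v\cdot\rho,\ \ H(q)\sigma\cup\{(s_jmn,v,\rho)\}\big)\notin\mathbb W^1.\tag{2}$$

Choose $l$ with $s_l=s_jmn$ such that neither $\kappa_l$ nor $\alpha_l$ occurs in $q$. Put $p=\xi\star\bar n\cdot\kappa_l\cdot\alpha_l$. Let $\sigma'$ agree with $\sigma$, except that it sends $\kappa_l$ to $v$ and $\alpha_l$ to $\rho$.

Then $p\sigma'$ is the process in (2), and $H(p)\sigma'$ is contained in the set of positions in (2). By (1), $p\notin ⫫$. So $(p,a_l)$ is the required reply.

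**Conclusion.** By the lemma, every $a_j$ lies in $V$. Take $j$ with $s_j=\varepsilon$. Then $t\star\kappa_j\cdot\alpha_j\in ⫫$. By the definition of $⫫$, this says exactly that $t$ wins $\mathbb G^1$. ∎

## 6. Proof of C

**A false formula has no universal realizer.** Take the empty pole. The positions $(s,u,\pi)$ with $\Phi_s$ false form a resisting set: at depth $h$ they have no moves, and at smaller depth every $m$ has an $n$ with $\Phi_{smn}$ false. So if $\Phi$ is false, the lemma gives $\|\Phi\|\ne\varnothing$, and hence $|\Phi|=\varnothing$.

For the converse, Eloise keeps a queue of *tasks* $(a,m)$, each meaning "try $m$ at position $a$". When Abelard answers with a position $b$, she appends $(a,m+1)$ and $(b,0)$. We first write this program and then prove that it wins.

### The program

We use three routine pieces of λ-calculus.

*Test.* Write $\bar s$ for the sequence of numerals of $s$. There is a closed pure λ-term $\Theta$ such that, for $|s|=h$, the process $\Theta\,\bar s\,c\,d\star\pi$ evaluates to $c\star\pi$ if $f(s)=0$, and to $d\star\pi$ otherwise.

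Indeed, recursive functions are λ-definable, so we can make $\Theta\,\bar s\,x\,y$ β-equal to the appropriate variable $x$ or $y$. Head reduction terminates on every term that has a head normal form, so it reaches that variable. (For both facts see [1].) No term along this reduction is an abstraction, so the first two machine rules simulate it.

*Recursion.* We solve an equation $Z=B[Z]$ by taking $Z=DD$ with $D=\lambda d.B[dd]$. Then $Z\star\pi\succ B[Z]\star\pi$.

*Queues.* Put $I=\lambda x.x$ and

$$\mathsf{nil}=\lambda cd.d,\qquad \mathsf{add}=\lambda qecd.\ q\,\big(\lambda xr.\,c\,x\,(\mathsf{add}\,r\,e)\big)\,(c\,e\,\mathsf{nil}),\qquad \mathsf{run}=\lambda q.\,q\,I\,I.$$

Code lists of closed terms by $[\,]=\mathsf{nil}$ and $[L,e]=\mathsf{add}\,[L]\,e$. Induction on the length of $L$ gives $[e,L]\star c\cdot d\cdot\pi\succ c\star e\cdot[L]\cdot\pi$. Hence

$$\mathsf{run}\,[e,L]\star\pi\succ e\star[L]\cdot\pi.\tag{3}$$

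Now define $A_h,A_{h-1},\dots,A_0$ and $T$ as follows. In $A_i$, the list $\vec z$ has $2i$ variables.

$$\begin{aligned}
A_h&=\lambda\vec z\,u\,k\,m\,q.\ \Theta\,\vec z\,(k\,u)\,(\mathsf{run}\,q),\\
A_i&=\lambda\vec z\,u\,k\,m\,q.\ k\,\big(u\,m\,(\lambda nv.\ \mathsf{cc}\,(\lambda l.\ \mathsf{run}\,Q_i))\big)\qquad(i<h),\\
T&=\lambda u.\ \mathsf{cc}\,\big(\lambda k.\ \mathsf{run}\,(\mathsf{add}\ \mathsf{nil}\ (A_0\,u\,k\,\bar0))\big).
\end{aligned}$$

Here $Q_i$ abbreviates the expression

$$\mathsf{add}\ \big(\mathsf{add}\ q\ (A_i\,\vec z\,u\,k\,(\mathsf{succ}\,m))\big)\ (A_{i+1}\,\vec z\,m\,n\,v\,l\,\bar0).$$

The term $T$ is proof-like. For $a=(s,u,\pi)$, code the task $(a,m)$ by the term $A_{|s|}\,\bar s\,u\,\mathsf k_\pi\,\bar m$.

Say that a process *runs* a list $L$ of tasks if it evaluates to $\mathsf{run}\,[L]\star\rho$ for some stack $\rho$. Then $T\star u\cdot\pi$ runs the list whose only task is $((\varepsilon,u,\pi),0)$.

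By (3) and the four machine rules, a process that runs the list $(a,m),L$, with $a=(s,u,\pi)$, behaves as follows.

- **(i)** If $|s|=h$ and $f(s)=0$, it evaluates to $u\star\pi$.
- **(ii)** If $|s|=h$ and $f(s)\ne0$, it runs $L$.
- **(iii)** If $|s|<h$, it evaluates to the trigger $u\star\bar m\cdot\xi\cdot\pi$ of a move at $a$. For every reply $(p,b)$ to this move, $p$ runs $L,(a,m+1),(b,0)$.

In (iii), $\xi$ is the instance of the subterm $\lambda nv.\,\mathsf{cc}(\lambda l.\,\mathsf{run}\,Q_i)$.

### The program wins

For each true $\Phi_s$ with $|s|<h$, let $w(s)$ be the least witness for its first quantifier. For $|s|=h$, put $w(s)=0$. Call a task $((s,u,\pi),m)$ *promising* if $\Phi_s$ is true and $m\le w(s)$.

**Claim.** Suppose that $p$ runs a list containing a promising task, and that the finite set $H$ contains the positions of all tasks in the list. Then $(p,H)\in\mathbb W^1$.

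*Proof.* Let the promising task be $(a,m)$, with label $s$, at place $j$ in the list. Use lexicographic induction on

$$\big(h-|s|,\ \ w(s)-m,\ \ j\big).$$

Consider the first task of the list. In case (i), a move without replies is available, so the state is winning. In case (ii), the first task is not promising, and dropping it decreases $j$.

In case (iii), Eloise makes the indicated move. After any reply $(p',b)$, the process $p'$ runs a new list whose positions lie in $H\cup\{b\}$. There are three possibilities.

- If $j>1$, the task $(a,m)$ has moved to place $j-1$.
- If $j=1$ and $m<w(s)$, the new task $(a,m+1)$ is promising.
- If $j=1$ and $m=w(s)$, the new task $(b,0)$ is promising and deeper.

Each gives a smaller triple, so $(p',H\cup\{b\})\in\mathbb W^1$. Hence $(p,H)\in\mathbb W^1$. ∎

If $\Phi$ is true, the initial task is promising, so $T$ wins $\mathbb G^1$. It therefore wins $\mathbb G^2$, and by A it is a universal realizer. This completes the proof of the theorem. ∎

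## 7. Two complements

Neither is needed for the proofs above.

### Arbitrary prefixes

Every quantifier prefix has the form $\forall^N y_0\exists^N x_1\forall^N y_1\dots\exists^N x_h\forall^N y_h$, where the $y_i$ are possibly empty blocks of variables. The proofs apply with these changes of notation:

- Read each $n$ as a tuple, and $\bar n$ as its sequence of numerals.
- Start labels with a value $n_0$ of $y_0$.
- Let the initial states have process $t\star\bar n_0\cdot u\cdot\pi$ and position $(n_0,u,\pi)$, for all $n_0,u,\pi$.
- Let $T$ first read $\bar n_0$ and pass it to $A_0$.

So the theorem holds for all $\Sigma^0_k$ and $\Pi^0_k$ formulae, without adding dummy quantifiers.

### Countability cannot be avoided

The only limit construction left is the enumeration in Section 4. Every proof of A must use countability somewhere.

**Proposition.** Part A fails if uncountably many instructions are allowed.

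*Proof.* Take $\Phi=\exists^Nx\forall^Ny\,(0=0)$, an uncountable set $J$ and a stack constant $\alpha$. Take instructions $t,e,\xi_i,c_{i,n}$ for $i\in J$ and $n\in\mathbb N$. Add exactly these rules to the four basic ones:

$$\begin{aligned}
t\star u\cdot\pi&\succ_1u\star\bar0\cdot\xi_i\cdot\pi&&\text{for all }i,\\
\xi_i\star\bar n\cdot v\cdot\rho&\succ_1v\star\rho&&\text{if }(v,\rho)\ne(c_{i,n},\alpha),\\
\xi_i\star\bar n\cdot c_{i,n}\cdot\alpha&\succ_1c_{j,n}\star\alpha&&\text{for all }j\ne i.
\end{aligned}$$

Suppose that, for some pole, $(\varepsilon,u,\pi)\in V$ and $t\star u\cdot\pi\notin ⫫$. The lemma does not use countability. For each $i$ it gives $n_i,v,\rho$ with $\xi_i\star\bar n_i\cdot v\cdot\rho\notin ⫫$ and $v\star\rho\in ⫫$.

The second rule forces $(v,\rho)=(c_{i,n_i},\alpha)$, so $c_{i,n_i}\star\alpha\in ⫫$. The third gives $c_{j,n_i}\star\alpha\notin ⫫$ for $j\ne i$. Thus $i\mapsto n_i$ is an injection of $J$ into $\mathbb N$, which is impossible. So $t$ is a universal realizer.

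However, let Abelard open with $(e,\alpha)$ and answer the move $(0,\xi_i)$ with $n_i,c_{i,n_i},\alpha$. He picks an unused number $n_i$ when $i$ first appears, and repeats it afterwards. No process $c_{j,n_j}\star\alpha$ is ever reachable, so the only available moves are the moves $(0,\xi_i)$ at the initial position. Abelard can always answer, and $t$ does not win $\mathbb G^2$. ∎
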